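\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem*{problem}{Problem}
\newtheorem{example}[subsection]{Example}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\G}{\Gamma}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\qq}{{\mathfrak q}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Diff}{\operatorname{Diff}}
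\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}

\title[Plt blow-ups of toric singularities]{Plt blow-ups of three-dimensional toric singularities and graded rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A short proof is given of Kudryavtsev's description of the purely log terminal blow-ups of a three-dimensional terminal or $\QQ$-factorial toric point. Every such blow-up is obtained from a toric one by at most two blow-ups of curves belonging to plt triples. The original statement about the second curve needs a correction, and examples show that the correction is necessary.
\end{abstract}
\maketitle

\section*{\bf Introduction}
Let $(X\ni P)$ be a klt singularity. A birational contraction $f\colon (Y,E)\to (X\ni P)$ whose exceptional locus is a prime divisor $E$ is a {\it purely log terminal} ({\it plt}) {\it blow-up} if $(Y,E)$ is plt and $-E$ is $f$-ample. In this paper $f(E)=P$ always. Then $(E,\Diff_E(0))$ is a log Fano pair, and many questions about $X$ become questions about this pair of smaller dimension \cite{Pr}, \cite{LX}.

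\begin{problem}
Describe the plt blow-ups of a three-dimensional toric singularity which is terminal or $\QQ$-factorial.
\end{problem}

Kudryavtsev's answer \cite[Theorems 6.2, 6.4]{K} is as follows. If $f$ is not toric, then the center of $E$ on a suitable toric blow-up is a curve $\G_0$ belonging to a plt triple (Definition \ref{triple}). Either $E$ appears on a locally toric blow-up of $\G_0$, or the triple has type $A$ and $E$ appears on a blow-up of one more curve $\G_1$, again of type $A$.

We prove this in Theorem \ref{main}. Our statement differs from that of \cite{K} in what it says about the last blow-up. We show that it is toric at the general point of $\G_1$. In \cite{K} it is asserted to be toric at every point of $\G_1$, and the resulting pair $(E,\Diff_E(0))$ is asserted to be toric. {\it Both of these assertions are false}, already for a smooth point (Proposition \ref{counter} and Remark \ref{counter2}), so the theorem cannot be proved in its literal form. We do not determine which blow-ups of $\G_1$ lead to plt blow-ups. The separate theorems of \cite{K} on canonical blow-ups and on the case $\dim f(E)=1$ are not considered.

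The proof in \cite{K} uses a theorem on non-klt points of toric log surfaces, complements, an enumeration of plt triples and a case analysis of toric flips. We replace all this by one observation. Let $v$ be the valuation of $E$ and let $w\le v$ be its best monomial approximation. The graded ring of $v$ is normal, and it has no new elements below the degree of the first relation among the coordinates. But if the ring generated by the coordinates were not normal, its normalization would have a new element of smaller degree. It follows that there is a single relation, and inversion of adjunction shows that it is a Du Val equation. The same argument, applied once more, gives $\G_1$.

The shape of the answer and the notion of plt triple are due to Kudryavtsev. Approximating a valuation by means of graded rings goes back to MacLane \cite{ML}. The graded ring of a plt blow-up was studied by Li and Xu \cite{LX}, and we use their perturbation argument in Example \ref{ex}. Lemma \ref{surface} is a variant of a theorem of Kawakita \cite{Kaw}. Our examples are modelled on the valuations at the node of a plane cubic in \cite[\S 6]{LXZ}. For related results under other hypotheses see \cite{Ishii}, \cite{Baily}. No result of \cite{K} is used in the proof of Theorem \ref{main}.

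\section{\bf Preliminary facts}
We work over $\CC$ and follow \cite{KM}. Toric singularities and toric blow-ups are considered up to analytic isomorphism.

Unless stated otherwise, a {\it valuation} is a positive multiple of $\ord_D$, where $D$ is a prime divisor over the variety. Its log discrepancy $A(v)$ is homogeneous in $v$ and is preserved by finite covers \'etale in codimension one. An {\it lc place} of $(X,\Delta)$ is a valuation with $A(v)=v(\Delta)$, taken up to scaling.

Let $v$ be an integer-valued valuation centered at the closed point of a local ring $R$. Put
$$
\gr_vR=\bigoplus_{k\ge0}\{v\ge k\}/\{v\ge k+1\},
$$
and let $\ini_vg\in\gr_vR$ be the initial form of $g\in R$. We call $v$ {\it plt} if it comes from the exceptional divisor of a plt blow-up. That blow-up is $\Proj\bigoplus_k\{v\ge k\}$, so it is determined by $v$.

The next two propositions are standard and hold in any dimension. In both, $v$ is centered at the klt point $(X\ni P)$.

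\begin{proposition}[{\cite[Proposition 2.9]{Pr}, \cite[Theorem 1.5]{Kud1}, \cite[Lemma 1]{Xu}}]\label{place}
The valuation $v$ is plt if and only if it is the only lc place of an lc pair $(X,\Delta)$ with $\Delta$ effective and $\QQ$-Cartier.
\end{proposition}

\begin{proposition}[{see \cite[\S 2.4]{LX}, \cite{XZ}}]\label{cone}
If $v$ is plt, with divisor $E$, then $\gr_v\OO_{X,P}$ is normal, and $(E,\Diff_E(0))$ is the orbifold quotient of its punctured spectrum by $\CC^*$. Conversely, if $\gr_v\OO_{X,P}$ is finitely generated and its spectrum is klt, then $v$ is plt.
\end{proposition}

Since normality is our main tool, we recall why it holds. Put $L_k=\OO_Y(-kE)/\OO_Y(-(k+1)E)$. By Kawamata--Viehweg vanishing the graded ring is $\bigoplus H^0(E,L_k)$. The sheaves $L_k$ are $S_2$ on $E$ by \cite[Corollary 5.25]{KM}, so normality can be checked at points of codimension one in $E$. There $(Y,E)$ is a cyclic quotient of a smooth pair, and $\bigoplus L_k$ is a ring of invariants of a regular ring.

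\begin{lemma}\label{compare}
Let $w\le v$ be integer-valued valuations centered at the closed point of $R$, and let $\pp$ be the kernel of the natural map $\gr_wR\to\gr_vR$. Then $\pp$ is a homogeneous prime ideal, and $\pp=0$ only if $w=v$. If $\pp$ is zero in degrees $<d$, then the map is bijective in degrees $<d$.
\begin{proof}
The ring $\gr_vR$ is a domain, and $v(g)>w(g)$ exactly when $\ini_wg\in\pp$. If $v(g)<d$ then $w(g)<d$. Hence $v(g)=w(g)$, and $\ini_vg$ is the image of $\ini_wg$.
\end{proof}
\end{lemma}

\begin{lemma}\label{low}
Give the variables of $T=\CC[x_1,\ldots,x_N]$ positive weights, and let $\varphi\in T$ be irreducible and homogeneous of degree $d$. If $C=T/(\varphi)$ is not normal, then its normalization contains a homogeneous element of degree $<d$ which is not in $C$.
\begin{proof}
Let $\sigma$ be the sum of the weights, so that $\omega_C=C(d-\sigma)$. By Serre's criterion there is a homogeneous prime $\qq\subset C$ of height one such that $C_\qq$ is not regular. Put $\qq^{-1}=\operatorname{Hom}_C(\qq,C)\subset\operatorname{Frac}C$. As $\qq C_\qq$ is not invertible, we have $\qq^{-1}\qq\subset\qq$. So the elements of $\qq^{-1}$ are integral over $C$. By duality
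$$
\qq^{-1}/C\cong\operatorname{Ext}^1_C(C/\qq,C)\cong\omega_{C/\qq}(\sigma-d).
$$
Choose $N-2$ variables which are algebraically independent in $C/\qq$. The product of their differentials is a non-zero canonical form on the normalization of $C/\qq$. By the trace map it gives a non-zero element of $\omega_{C/\qq}$ of degree $<\sigma$, that is, an element of $\qq^{-1}/C$ of degree $<d$.
\end{proof}
\end{lemma}

\begin{lemma}\label{surface}
Let $\G\subset S\subset Z$ be a curve, a surface and a threefold, all smooth. Let $\Theta\ge0$ be a $\QQ$-divisor not containing $S$, with $\mult_\G(\Theta|_S)<2$. Suppose that for some $c\in\QQ$, possibly negative, $(Z,cS+\Theta)$ is lc and has an lc place $v$ with center $\G$. Then $v$ is monomial in regular parameters $t,\xi$ of $\OO_{Z,\G}$, where $S=\{t=0\}$.
\begin{proof}
Fix $t$ and choose $\xi$ with $v(\xi)$ maximal; this is possible because $v(\xi)\le A_Z(v)$. Blow up $\Spec\OO_{Z,\G}$ with the coprime weights $(b_1,b_2)$ proportional to $(v(t),v(\xi))$, and let $S'$ be the exceptional divisor. Suppose that $v$ is not a multiple of $\ord_{S'}$. Then its center is a closed point of $S'$ at which $\xi^{b_1}/t^{b_2}\ne0,\infty$. Let $l$ be the degree of this point over $\CC(\G)$.

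The coefficient of $S'$ in the crepant pull-back is at most $1$. By inversion of adjunction the proper transform of $\Theta$ meets $S'$ at our point with multiplicity at least $1$. Therefore
$$
lb_1b_2\le\ord_{S'}\Theta\le b_2\mult_\G(\Theta|_S)<2b_2.
$$
Thus $l=b_1=1$, and $v(\xi-\lambda t^{b_2})>v(\xi)$ for some unit $\lambda$. This contradicts the choice of $\xi$.
\end{proof}
\end{lemma}

\begin{definition}[cf. {\cite[\S\S 4, 5]{K}}]\label{triple}
Let $(S,D)$ be a projective toric surface with an invariant boundary, and let $\G\subset S$ be an irreducible curve. We call $(S,D,\G)$ a {\it plt triple} if $K_S+D+\G$ is plt and anti-ample, and $D+\G$ is not invariant for any toric structure on $S$. It has {\it type $A$} if $\Diff_\G(D)$ is supported in at most two points. Otherwise it has type $D$ or $E$.

A blow-up of a curve $\G\subset S\subset Z$ is {\it toric at} $Q\in\G$ if, analytically near $Q$, the threefold $Z$ is a quotient of $\CC^3_{t,\xi,\zeta}$ by a finite diagonal group, $S=\{t=0\}$, $\G=\{t=\xi=0\}$, and the blow-up is given by weights $(b_1,b_2,0)$.
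\end{definition}

\section{\bf Toric blow-ups and Du Val equations}
From now on $(X\ni P)$ is a three-dimensional toric singularity, terminal or $\QQ$-factorial, and $f\colon(Y,E)\to(X\ni P)$ is a plt blow-up with valuation $v$. Fix $\Delta=\frac1M\operatorname{div}\delta$ as in Proposition \ref{place}.

The only terminal toric threefold point which is not $\QQ$-factorial is the ordinary double point \cite{Oda}. So $X=V/\!/G$, where $V=\CC^N$ and one of the following holds:
\begin{enumerate}
\item[1)] $N=3$ and $G$ is a finite diagonal group acting freely in codimension one;
\item[2)] $N=4$ and $G=\CC^*$ acts with weights $(1,1,-1,-1)$.
\end{enumerate}
Let $G^\circ$ be the identity component of $G$, and let $R$ be the local ring of $V/\!/G^\circ$ at the origin. Thus $R=\OO_{V,0}$ if $N=3$, and $R=\OO_{X,P}$ if $N=4$.

\begin{lemma}\label{lift}
The valuation $v$ extends to a $G$-invariant plt valuation of $(V\ni0)$.
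\begin{proof}
Let $\Delta_V$ be the pull-back of $\Delta$. If $N=3$, then $(V,\Delta_V)$ is lc and its lc places are the extensions of $v$. There are finitely many, so they are disjoint on a log resolution. By the connectedness lemma there is only one, and Proposition \ref{place} applies.

Let $N=4$. Then $\CC(V)=\CC(X)(x_1)$, and an invariant valuation $\nu$ satisfies $\nu(\sum g_ix_1^i)=\min\nu(g_ix_1^i)$ for $g_i\in\CC(X)$. The volume form of $V$ is $\omega_X\wedge dx_1/x_1$, where $\omega_X$ generates the canonical sheaf of $X$. Hence $A(\nu)=A(\nu|_X)$. An equivariant log resolution now shows that $(V,\Delta_V)$ is lc. Its invariant lc places are the invariant extensions $\nu$ of $v$ having a center on $V$.

Such an extension is determined by the two numbers $\min(\nu(x_1),\nu(x_2))$ and $\min(\nu(x_3),\nu(x_4))$, whose sum is $v(\mm_P)$. So $\nu(\mm_0)$ attains its maximum at exactly one extension $\widetilde v$, the one for which the two numbers are equal. Let $L\ni0$ be a general hyperplane and put $c=A(v)/\widetilde v(\mm_0)$. On an equivariant log resolution of $\Delta_V$ and $\mm_0$ extracting $\widetilde v$ we see that
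$$
\big(V,(1-\varepsilon)\Delta_V+\varepsilon cL\big),\qquad 0<\varepsilon\ll1,
$$
is lc and has $\widetilde v$ as its only lc place. Apply Proposition \ref{place}.
\end{proof}
\end{lemma}

We denote the extension again by $v$ and scale it to have integer values. By Proposition \ref{cone} the rings $\gr_v\OO_{V,0}$ and $\gr_vR$ are normal.

\begin{lemma}\label{center}
Let $w\le v$ be a $G$-invariant integer-valued valuation centered at the closed point of $R$. Suppose that $\gr_wR$ is normal and is generated by the initial forms of finitely many semi-invariants $y_i$ with $w(y_i)=v(y_i)$. Suppose that the kernel $\pp$ of $\gr_wR\to\gr_vR$ has height one. Let
$$
Z=\Proj\bigoplus_k\{g\in\OO_{X,P}\mid w(g)\ge k\}\ \supset\ S=\Proj(\gr_wR)^G.
$$
Then the center of $v$ on $Z$ is the curve $\G\subset S$ defined by $\pp$, and $Z$, $S$ are smooth at its general point. If $\Delta_Z$ is the proper transform of $\Delta$ and $\mu=\mult_\G(\Delta_Z|_S)$, then
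$$
\mu\ge1,\qquad \ord_\pp(\ini_w\delta)=M\mu,\qquad w(\delta)<MA(w).
$$
\begin{proof}
Let $Z^\circ\subset Z$ be the affine chart whose functions are the invariant fractions $g/m$, where $g\in R$, $m$ is a monomial in the $y_i$ and $w(g)\ge w(m)$. On such a fraction $v\ge0$, and $v>0$ exactly when $w(g)>w(m)$ or $\ini_wg\in\pp$. This identifies the center.

An invariant Laurent monomial in the $y_i$ of least positive value is an equation of $S$ on $Z^\circ$. Since $S$ is normal, both $S$ and $Z$ are smooth at the general point of $\G$. The points of $\Spec\gr_wR$ where no $y_i$ vanishes all have the same stabilizer in $G\times\CC^*$, so the quotient map from this set to $S\cap Z^\circ$ is smooth. It pulls $M\Delta_Z|_S$ back to the divisor of $\ini_w\delta$, which gives the equality.

As $S$ is not an lc place of $(X,\Delta)$, we have $w(\delta)<MA(w)$, and the crepant pull-back of $\Delta$ is $cS+\Delta_Z$ with $c<1$. It has the lc place $v$, so $(Z,S+\Delta_Z)$ is not plt along $\G$. By inversion of adjunction $\mu\ge1$.
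\end{proof}
\end{lemma}

Among the systems of semi-invariant coordinates $x_1,\ldots,x_N\in\OO_{V,0}$ with the given characters, choose one with $\sum v(x_i)$ maximal. This is possible because $\sum v(x_i)\le A(v)$. Let $w\le v$ be the monomial valuation with $w(x_i)=v(x_i)$. It defines a toric plt blow-up
$$
g_0\colon(Z_0,S_0)\to(X\ni P).
$$
Put $T=\gr_w\OO_{V,0}=\CC[x_1,\ldots,x_N]$, so that $\gr_wR=T^{G^\circ}$. If $w=v$ then $f\cong g_0$. {\it Until the end of Section $\ref{steps}$ we assume that $w\ne v$.}

\begin{proposition}\label{duval}
The kernel $\pp$ of $T\to\gr_v\OO_{V,0}$ is generated by a semi-invariant $\varphi\in T^{G^\circ}$ without linear terms, and $T/(\varphi)$ is normal. The ring $B=\gr_wR/(\varphi)$ defines a singular Du Val point. If $d=\deg\varphi$, $\kappa=A(w)-d$, and $n\ge2$ is the Coxeter number of this point, then
\begin{equation}\label{bound}
0<\kappa\le(n-1)\kappa\le d.
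\end{equation}
\begin{proof}
1) {\it The ideal $\pp$ has height one.} It is non-zero and contains no variable. Its zero set is stable under the $(N-2)$-dimensional torus $G^\circ\times\CC^*$, which acts on $(\CC^*)^N$ with finite stabilizers. If the height is at least two, the zero set is therefore the closure of one orbit. Then every $G^\circ$-invariant Laurent monomial of degree zero is constant on it.

Assume $w(x_1)\le w(x_2)$ and put $\theta=\ini_vx_2/\ini_vx_1$. For a $G^\circ$-invariant monomial $m\ne1$ we get $\theta^{\deg m}=\lambda\, (\ini_v m)^{\deg\theta}$ with $\lambda\in\CC^*$. By normality $\theta=\ini_vg$ for some $g\in\OO_{V,0}$, which we may take semi-invariant with the character of $\theta$. Replacing $x_2$ by $x_2-gx_1$ increases $\sum v(x_i)$, a contradiction.

2) Thus $\pp=(\varphi)$ with $\varphi$ irreducible, homogeneous and semi-invariant. If $\varphi$ had a linear term $x_i$, then replacing $x_i$ by $\varphi(x)$ would increase $\sum v(x_i)$. The normalization of $T/(\varphi)$ lies in $\gr_v\OO_{V,0}$, so it agrees with $T/(\varphi)$ in degrees $<d$ by Lemma \ref{compare}. By Lemma \ref{low} {\it the ring $T/(\varphi)$ is normal}.

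3) Let $N=4$. By normality $\varphi$ lies neither in $(x_1,x_2)^2$ nor in $(x_3,x_4)^2$. A monomial of positive $G$-weight outside $(x_1,x_2)^2$ is linear, and the same holds for negative weight and $(x_3,x_4)^2$. Hence $\varphi$ is invariant, and it contains one of the four generators $x_ix_j$, $i\le2<j$, of $T^G$. Eliminating this generator, we present $B$ as a singular hypersurface in $\CC^3$ of degree $A(w)=d+\kappa$. If $N=3$, then $B$ is a singular hypersurface of degree $d$.

4) By Lemma \ref{center}, $\varphi^M$ divides $\ini_w\delta$ and so $d<A(w)$. Thus $B=(T/(\varphi))^{G^\circ}$ is a normal graded Gorenstein ring of dimension two, whose canonical module is generated in degree $\kappa>0$. Such a singularity is rational \cite{Fl}, hence Du Val.

Write $B=\CC[r,s]^H$ with $H\subset\operatorname{SL}_2(\CC)$ finite and $r,s$ homogeneous of positive rational degrees. The form $dr\wedge ds$ generates the canonical module, so
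$$
\deg r+\deg s=\kappa.
$$
The relation among the three basic invariants has degree $n\kappa$. Indeed, for cyclic $H$ it is $r^n\cdot s^n=(rs)^n$ in suitable $r,s$. For the other groups $\deg r=\deg s$, and Klein's relation has degree $2n$ in $r,s$. By 3) we have $n\kappa\le d+\kappa$, which gives (\ref{bound}).
\end{proof}
\end{proposition}

Let $\G_0=\{\varphi=0\}\subset S_0$ be the center of $E$ on $Z_0$.

\begin{corollary}\label{first}
The triple $(S_0,\Diff_{S_0}(0),\G_0)$ is a plt triple. Let $F\in R$ be a semi-invariant with $\ini_wF=\varphi$, and let $\Omega\subset Z_0$ be the proper transform of $\{F=0\}\subset X$. Then near every point of $\G_0$ the pair $(Z_0,S_0+\Omega)$ is the quotient of $\CC^3$ with two coordinate planes by a finite diagonal group.
\begin{proof}
Let $U\subset V$ be the complement of the fiber over $P$. Then $Z_0=(U\times\CC_t)/(G\times\CC^*)$, the stabilizers are finite, and $g_0$ is induced by $x_i\mapsto t^{w(x_i)}x_i$. The divisors $S_0$ and $\Omega$ are given by $t$ and by $t^{-d}F(t^{w(x_1)}x_1,\ldots)=\varphi+t(\ldots)$. The variety $U\cap\{\varphi=0\}$ is normal and its orbits have codimension one, so it is smooth. Taking a slice to an orbit we obtain the local description.

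It follows that $K_{S_0}+\Diff_{S_0}(0)+\G_0=(K_{Z_0}+S_0+\Omega)|_{S_0}$ is plt. This divisor is anti-ample because $\kappa>0$. Finally, $T$ is the Cox ring of the orbifold $(S_0,\Diff_{S_0}(0))$. If $\G_0$ were invariant for some toric structure on this orbifold, then $\varphi$ would belong to a system of variables of $T$. But $\varphi$ has no linear term.
\end{proof}
\end{corollary}

\section{\bf Non-toric blow-ups}\label{steps}
Let $\widetilde H$ be the finite group of all lifts of elements of $G/G^\circ$ to the cover $\CC^2_{r,s}\to\Spec B$. It is an extension of $G/G^\circ$ by $H$ and preserves the grading. We choose $r,s$ so that it acts linearly.

\medskip
{\it First step.} For $F$ and $\Omega$ as in Corollary \ref{first}, the log discrepancy of $v$ with respect to $(Z_0,S_0+\Omega)$ is $A(v)-v(F)-\kappa\ge0$. So we can choose $F$ with $e=v(F)$ maximal. Note that $e>d$.

Let $w_1$ be the valuation of $R$ which is monomial along $\G_0$ with respect to $S_0+\Omega$ and takes the same values as $v$ on these two divisors. (For $N=3$ we use their preimages on the weighted blow-up of $V$.) Then
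$$
w\le w_1\le v,\qquad w_1(F)=e,\qquad A(w_1)=\kappa+e.
$$
By Corollary \ref{first} the corresponding weighted blow-up
$$
h_0\colon(Y_0,\widetilde S_1)\to(Z_0\supset\G_0)
$$
is toric at every point of $\G_0$.

\begin{proposition}\label{step1}
We have $\gr_{w_1}R=B[u]$, where $u=\ini_{w_1}F$ is a variable of degree $e$. The valuation $w_1$ defines a plt blow-up $g_1\colon(Z_1,S_1)\to(X\ni P)$, and $(S_1,\Diff_{S_1}(0))$ is the orbifold quotient of $\CC^3_{r,s,u}\setminus0$ by $\widetilde H$ and $\CC^*$.
\begin{proof}
Consider the filtration
\begin{equation}\label{filt}
\mathfrak a_k=\sum_{l\ge0}F^l\cdot\{g\in R\mid w(g)\ge k-le\}\ \subset\ \{w_1\ge k\}.
\end{equation}
Its graded ring is generated by the images of $\gr_wR$ and $F$. Here $\varphi$ maps to zero, as $e>d$, so this ring is a quotient of $B[u]$. The composite map $B[u]\to\gr_{w_1}R$ is injective, because $w_1$ has center $\G_0$ and, $w_1$ being monomial, $\ini_{w_1}F$ is transcendental over $B$. Hence (\ref{filt}) is an equality and $\gr_{w_1}R=B[u]$. Since $\Spec B[u]=\CC^3/H$ is klt, the rest follows by applying Proposition \ref{cone} to $R$ and dividing by $G/G^\circ$.
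\end{proof}
\end{proposition}

{\it Second step.} If $w_1=v$ then $f\cong g_1$. Otherwise let $\G_1$ be the center of $E$ on $Z_1$.

\begin{proposition}\label{step2}
Let $w_1\ne v$. In suitable coordinates $r,s,u$ the group $\widetilde H$ is diagonal and $\G_1=\{ur=s^m\}$, where $m\ge2$. Both $(S_i,\Diff_{S_i}(0),\G_i)$, $i=0,1$, are plt triples of type $A$. At the general point of $\G_1$ the valuation $v$ is monomial in an equation of $S_1$ and a second regular parameter.
\begin{proof}
1) {\it The degree bound.} The kernel $\pp_1$ of $B[u]\to\gr_vR$ is non-zero and $\pp_1\cap B=0$, so it has height one. Let $\{\psi=0\}\subset\CC^3_{r,s,u}$ be the reduced preimage of its zero set. The polynomial $\psi$ is homogeneous and $\widetilde H$-semi-invariant, and each of its irreducible factors involves $u$. Lemma \ref{center} for $w_1$ and (\ref{bound}) give
$$
e\le\deg\psi\le\mu\deg\psi<A(w_1)=\kappa+e<2e.
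$$
Hence $\mu<2$, and the last assertion follows from Lemma \ref{surface}. Moreover,
$$
\psi=u\,a(r,s)-b(r,s),\qquad \deg a<\deg r+\deg s,
$$
where $a$ and $b$ are coprime semi-invariants.

2) {\it The form of $a$.} Suppose that $a=1$. Then $b\in B$ has the same degree and character as $u$. Subtracting a semi-invariant lift of $b$ from $F$ preserves $\ini_wF$ and increases $v(F)$, which is impossible. So $a$ is not constant.

If $a$ has a linear term, take it as $r$ and complete it by a homogeneous semi-invariant $s$. If not, the bound on $\deg a$ shows that, after renaming, $a=r^j$ with $j\ge2$ and $\deg r<\deg s$. Then $r,s$ are semi-invariants because their degrees differ. In both cases $\widetilde H$ is diagonal and
$$
B=\CC[r^n,s^n,rs],\qquad a=r^j,\qquad (j-1)\deg r<\deg s.
$$
Being prime to $r$, the polynomial $b$ contains a monomial $s^m$. Since $b/a$ is $H$-invariant, $n$ divides $m+j$. By (\ref{bound}) we have $m\deg s>e>(n-1)\deg s$, so $m\ge n$.

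3) {\it We have $j=1$.} Suppose that $j\ge2$. Put $l=n\lfloor m/n\rfloor-1$, so that $1\le n-1\le l<m$. Then $m\le jl$. Indeed, $m\le l+n\le3l$ always, and $m=l+n-1\le2l$ if $j=2$. The element $\theta=s^l/r$ lies in $\operatorname{Frac}B$ but not in $B$, and
$$
\deg\theta\le(m-1)\deg s-\deg r=e+(j-1)\deg r-\deg s<e.
$$

We claim that $\theta$ is integral over $B[u]/\pp_1=B[b/r^j]$. Let $\nu$ be any Krull valuation of $\CC(r,s)$ which is non-negative on this ring; then $\nu(r),\nu(s)\ge0$. If $\nu(r)\le\nu(s)$, clearly $\nu(\theta)\ge0$. Let $\nu(r)>\nu(s)$. Every monomial $r^is^k\ne s^m$ of $b$ has $i\ge1$ and $i+k>m$, so $\nu(b)=m\nu(s)$. Thus $j\nu(r)\le m\nu(s)\le jl\nu(s)$, and again $\nu(\theta)\ge0$. This proves the claim.

By normality $\theta\in\gr_vR$. But $\gr_vR$ coincides with $B$ in degrees $<e$ by Lemma \ref{compare}, a contradiction.

4) After scaling $s$ we have $b=s^m+rb_1$, where $b_1\in B$ has the character of $u$. Replacing $u$ by $u-b_1$ gives $\psi=ur-s^m$. By Proposition \ref{step1} the pair $(S_1,\Diff_{S_1}(0))$ is a toric orbifold with Cox ring $\CC[r,s,u]$. The surface $\{\psi=0\}$ is smooth outside the origin, $\psi$ has no linear term, and $\deg\psi<\deg(rsu)$. As in Corollary \ref{first}, we get a plt triple.

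The divisor $\Diff_{\G_i}(\Diff_{S_i}(0))$ is supported at the points where the stabilizer is larger than the generic one. For a diagonal group these lie on the coordinate hyperplanes. So they are among the points $r=0$, $s=0$ of $\G_0$ and the points $r=s=0$, $u=s=0$ of $\G_1$. Both triples have type $A$.
\end{proof}
\end{proposition}

\section{\bf Main theorem. Examples}

\begin{theorem}\label{main}
Let $(X\ni P)$ be a three-dimensional toric singularity which is terminal or $\QQ$-factorial. Let $f\colon(Y,E)\to(X\ni P)$ be a non-toric plt blow-up with $f(E)=P$. Then there is a toric plt blow-up $g_0\colon(Z_0,S_0)\to(X\ni P)$ on which the center of $E$ is a curve $\G_0$, and $(S_0,\Diff_{S_0}(0),\G_0)$ is a plt triple. There is a blow-up $h_0\colon(Y_0,\widetilde S_1)\to Z_0$ of $\G_0$, toric at every point of $\G_0$, whose exceptional divisor is extracted by a plt blow-up $g_1\colon(Z_1,S_1)\to(X\ni P)$, such that one of the following holds.
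\begin{enumerate}
\item[1)] $f\cong g_1$, and $(E,\Diff_E(0))$ is the pair described in Proposition $\ref{step1}$.
\item[2)] The center of $E$ on $Y_0$ is a section $\widetilde\G_1$ of $\widetilde S_1\to\G_0$, and $E$ is obtained by a blow-up of $\widetilde\G_1$ which is toric at its general point. If $\G_1\subset S_1$ is the transform of $\widetilde\G_1$, then both $(S_i,\Diff_{S_i}(0),\G_i)$, $i=0,1$, are plt triples of type $A$.
\end{enumerate}
In particular, only case $1)$ occurs for triples of types $D$ and $E$.
\begin{proof}
Since $f$ is not toric, $w\ne v$. Corollary \ref{first} and Proposition \ref{step1} give $g_0$, $h_0$ and $g_1$. If $w_1=v$, we are in case 1). Otherwise apply Proposition \ref{step2}. As (\ref{filt}) is an equality, the chart $Z_1^\circ$ from the proof of Lemma \ref{center} is $h_0^{-1}(Z_0^\circ)$ with the proper transforms of $S_0$ and $\Omega$ removed. So $Y_0$ and $Z_1$ agree at the general point of $\G_1$. Since $\psi$ is linear in $u$, the curve $\widetilde\G_1$ maps birationally onto the smooth curve $\G_0$. We are in case 2).
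\end{proof}
\end{theorem}

It remains to show that the stronger form of case 2) stated in \cite{K} fails.

\begin{example}\label{ex}
Let $X=\CC^3_{x,y,z}$ and $R=\OO_{X,0}$. Put
$$
F_4=xy-z^2,\quad F_5=xF_4-yz,\quad F_6=zF_4-y^2,\quad F_9=xF_4^2-2yzF_4+y^3.
$$
The polynomial $F_i$ is homogeneous of degree $i$ for the auxiliary grading $(x,y,z)\mapsto(1,3,2)$, and
\begin{equation}\label{ids}
\begin{aligned}
xyz&=z^3+y^2+F_6, &\qquad zF_4&=y^2+F_6,\\
zF_5&=xF_6+yF_4, & yF_9&=F_6^2+F_4^3.
\end{aligned}
\end{equation}
In particular $\CC(X)=\CC(y,z,F_6)$. Let $w_2$ be the valuation which is monomial in $(y,z,F_6)$ with weights $(32,19,66)$. Write the initial forms of these three functions as $\alpha^2\beta^2$, $\alpha\beta^4$, $\alpha\beta\gamma$, where $\deg(\alpha,\beta,\gamma)=(15,1,50)$. In each identity of (\ref{ids}) the first term on the right has strictly least value. This gives the following table.
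$$
\begin{array}{c|ccccccc}
 & x&y&z&F_4&F_5&F_6&F_9\\ \hline
w_2&6&32&19&45&53&66&100\\
\ini_{w_2}&\beta^6&\alpha^2\beta^2&\alpha\beta^4&\alpha^3&\beta^3\gamma&\alpha\beta\gamma&\gamma^2
\end{array}
$$
These monomials generate the invariants of $\ZZ_6$ acting on $(\alpha,\beta,\gamma)$ with weights $(2,1,3)$. The ring of invariants is free over $\CC[\beta^6,\alpha^3,\gamma^2]$, with basis the initial forms of $1,z,y,F_5,F_6,zF_6$. So its Hilbert series for the auxiliary grading is
$$
\frac{1+q^2+q^3+q^5+q^6+q^8}{(1-q)(1-q^4)(1-q^9)}=\frac1{(1-q)(1-q^2)(1-q^3)}.
$$
This is the Hilbert series of $\CC[x,y,z]$. Since $w_2$ is compatible with the auxiliary grading, we conclude that $\gr_{w_2}R=\CC[\alpha,\beta,\gamma]^{\ZZ_6}$.

Now we perturb $w_2$ along the homogeneous semi-invariant $\eta=\alpha\gamma-\beta^{65}$. The rank two valuation $g\mapsto(w_2(g),\ord_\eta\ini_{w_2}g)$ has the graded ring
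$$
C=\Big(\big(\CC[\alpha,\beta,\gamma]/(\eta)\big)[\overline\eta]\Big)^{\ZZ_6},
$$
where $\overline\eta$ is a new variable with the character of $\eta$. This is a three-dimensional quotient singularity. Choose elements $g_i$ of the maximal ideal of $R$, including $x,y,z,F_4,F_5$, whose initial forms generate $C$. If $g_i$ has value $(k_i,l_i)$, give it the weight $k_i+\varepsilon l_i$, where $\varepsilon>0$ is rational.

Each of the finitely many defining relations of $C$ lifts to a power series relation among the $g_i$ by adding terms of lexicographically larger bidegree. For small $\varepsilon$ all these terms have larger weight, since $l_i\ge0$. So the graded ring of the weight filtration on the completion of $R$ is a quotient of $C$. It has dimension three and $C$ is a domain, so it equals $C$. Therefore the filtration is given by a valuation $v$ with $\gr_vR=C$. {\it By Proposition $\ref{cone}$, $v$ is plt.}

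The values of $v$ on $x,y,z,F_4,F_5$ are those in the table. Denote their initial forms by bars. As $\alpha$ and $\beta$ are algebraically independent modulo $\eta$, the relations among $\bar x,\bar y,\bar z$ are generated by $\bar x\bar y=\bar z^2$. Also
\begin{equation}\label{poles}
\bar F_4=\bar y^2/\bar z,\qquad \bar F_5=\bar x^{12}/\bar z.
\end{equation}
\end{example}

\begin{proposition}\label{counter}
The plt blow-up of Example $\ref{ex}$ is not toric and is not among the non-toric blow-ups described in \cite[\S 5]{K}.
\begin{proof}
Each blow-up of \cite[\S 5]{K} is obtained from a toric blow-up and a plt triple by blowing up $\G_0$ and possibly a section $\widetilde\G_1$. These blow-ups are toric at every point of the curves. The section is linearly equivalent to the sum of one reduced fiber and a section disjoint from the proper transform $\widetilde S_0$ of $S_0$ \cite[Lemma 5.6]{K}, so it meets $\widetilde S_0$ in one point only. Suppose that $v$ is toric or is obtained in this way.

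First we identify the toric blow-up. Let $w$ be the monomial valuation with weights $(6,32,19)$. The kernel of $\gr_wR\to\gr_vR$ is generated in degree $d=38$. Let $w'\le v$ be the valuation of the supposed toric blow-up, scaled to agree with $v$ on its own coordinates. Its kernel is generated by a singular Du Val equation of some degree $d'$, or is zero, in which case put $d'=\infty$. All weights of $w$ are less than $d$, and all weights of $w'$ are less than $d'$.

The roles of $w$ and $w'$ are now symmetric, so let $d\le d'$. By Lemma \ref{compare}, $w'=v$ on $x,y,z$. Hence $w\le w'$, and $\gr_wR\to\gr_{w'}R$ is bijective in degrees $<d$. Thus $x,y,z$ give three minimal generators of the polynomial ring $\gr_{w'}R$. The map is then an isomorphism, and $w'=w$. So $\G_0=\{xy=z^2\}\subset\PP(6,32,19)$.

By (\ref{poles}) the functions $\rho_1=F_4^{32}/y^{45}$ and $\rho_2=F_5^6/x^{53}$ have value zero, and their residues are the functions $y^{19}/z^{32}$ and $x^{19}/z^6$ on $\G_0$. These have poles at $Q_1=(0:1:0)$ and $Q_2=(1:0:0)$ respectively.

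Let $\G\cong\G_0$ be the curve blown up last, and let $S$ be the exceptional divisor containing it. For at least one $i\in\{1,2\}$, no other exceptional divisor passes through the point $Q\in\G$ over $Q_i$. In the chart $\CC^3_{t,\xi,\zeta}$ at $Q$ from Definition \ref{triple}, the function $\rho_i$ is a holomorphic function divided by a power of $t$. Since $v$ is monomial in $t,\xi$, the residue of $\rho_i$ is a polynomial in the fiber coordinate with coefficients holomorphic in $\zeta$. It cannot be a function on $\G$ with a pole at $Q$. This is a contradiction.
\end{proof}
\end{proposition}

\begin{remark}\label{counter2}
The pair $(E,\Diff_E(0))$ in case 2) need not be toric, in contrast with \cite[Proposition 5.8]{K}. Take the valuation which is monomial in $(y,z,F_6)$ with weights $(22,14,45)$. Now the two terms on the right of the last identity of (\ref{ids}) have equal values. The initial forms are as in the table, except that $F_9$ has the initial form $X_3=\gamma^2+\alpha^7/\beta^2$. Put $(X_0,X_1,X_2)=(\beta^2,\alpha,\beta\gamma)$. The same Hilbert series computation shows that the graded ring defines
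$$
\{X_0X_3=X_1^7+X_2^2\}/\ZZ_3(1,1,2,0).
$$
This singularity is klt, so the valuation is plt. Its curve $\G_0$ is again $\{xy=z^2\}$, of type $A$. If $(E,\Diff_E(0))$ were toric, then this cone and its cover $\{X_0X_3=X_1^7+X_2^2\}$, which is \'etale in codimension one, would be toric. But the cover is singular and factorial.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Baily}
\emph{Baily B.} A numerical characterization of monomial valuations via Demailly--Pham's inequality // arXiv:2612.35295.

\bibitem{Fl}
\emph{Flenner H.} Rationale quasihomogene Singularit\"aten // Arch. Math. 1981. V. 36. P. 35--44.

\bibitem{Ishii}
\emph{Ishii S.} A bound of the number of weighted blow-ups to compute the minimal log discrepancy for smooth 3-folds // arXiv:2105.11945.

\bibitem{Kaw}
\emph{Kawakita M.} Divisors computing the minimal log discrepancy on a smooth surface // Math. Proc. Cambridge Philos. Soc. 2017. V. 163. P. 187--192.

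\bibitem{KM}
\emph{Koll\'ar J., Mori S.} Birational geometry of algebraic varieties // Cambridge Tracts in Math. 1998. V. 134.

\bibitem{Kud1}
\emph{Kudryavtsev S.~A.} On plt blow-ups // Math. Notes. 2001. V. 69. P. 814--819.

\bibitem{K}
\emph{Kudryavtsev S.~A.} Blow-ups of three-dimensional toric singularities // arXiv:1501.00129.

\bibitem{LX}
\emph{Li C., Xu C.} Stability of valuations and Koll\'ar components // J. Eur. Math. Soc. 2020. V. 22. P. 2573--2627.

\bibitem{LXZ}
\emph{Liu Y., Xu C., Zhuang Z.} Finite generation for valuations computing stability thresholds and applications to K-stability // Ann. of Math. 2022. V. 196. P. 507--566.

\bibitem{ML}
\emph{MacLane S.} A construction for absolute values in polynomial rings // Trans. Amer. Math. Soc. 1936. V. 40. P. 363--395.

\bibitem{Oda}
\emph{Oda T.} Convex bodies and algebraic geometry // Springer-Verlag. 1988.

\bibitem{Pr}
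\emph{Prokhorov Yu.~G.} Blow-ups of canonical singularities // Algebra (Moscow, 1998). De Gruyter. 2000. P. 301--317.

\bibitem{Xu}
\emph{Xu C.} Finiteness of algebraic fundamental groups // Compos. Math. 2014. V. 150. P. 409--414.

\bibitem{XZ}
\emph{Xu C., Zhuang Z.} Stable degenerations of singularities // J. Amer. Math. Soc. 2025. V. 38; arXiv:2205.10915.

\end{thebibliography}
\end{document}
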